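\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\HH{{\mathbb H}}
\newcommand\M{{\mathcal M}}
\newcommand\A{{\mathcal A}}
\newcommand\dee{\partial}
\newcommand\Om{\Omega}
\newcommand\Obar{\overline{\Omega}}
\newcommand\Dh{\widehat D}
\newcommand\re{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Complexity of the Dirichlet problem]
{Quadrature domains and the complexity\\ of the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell proved that, on an $n$-connected area quadrature domain without
cusps, the solutions to the Dirichlet problem with rational data are
real algebraic modulo a space of dimension $n-1$. We remove the
condition on cusps, show that $n-1$ is optimal, and prove the
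converse with no assumption on the boundary: up to polar sets,
quadrature domains are the only bounded plane domains for which a space
of finite, or even countable, dimension suffices. In particular, all the
solutions are real algebraic exactly when the domain is a simply
connected quadrature domain. We also show that, when the boundary has
finite length, the solutions generate a field of finite transcendence
degree exactly when the domain is finitely connected and has an
algebraic Ahlfors map.
\end{abstract}

\maketitle

\section{Introduction}

On the unit disc, rational boundary values have rational harmonic
extensions. Ebenfelt \cite{E} showed that the extensions are still real
algebraic on a simply connected area quadrature domain. Bell
\cite[Theorem~3.1]{B3} treated $n$-connected area quadrature domains
without cusps, and found that every extension is a real algebraic
function plus a linear combination of $n-1$ fixed functions. Such domains
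are plentiful. By the improved Riemann mapping theorem of Bell,
Gustafsson, and Sylvan \cite{BGS}, each smooth bounded finitely connected
domain is conformally equivalent to a nearby one.

The aim of this paper is to determine all the domains on which the
Dirichlet problem is this simple. A convenient measure is the
transcendence degree $\tau(\Om)$, over $\C(z,\bar z)$, of the field
generated by the solutions with rational data. It counts the
transcendental functions needed to write all of them down.

In \S\ref{secD}, we prove that the conclusion of Bell's theorem
characterizes quadrature domains among all bounded domains. Neither
finite connectivity nor boundary regularity is assumed. An equivalent
statement is that $\tau(\Om)\ge n-1$ for every $n$-connected domain, with
equality precisely for quadrature domains.

In \S\ref{secC}, we extend Bell's theorem to his class of algebraic
domains, where the constant coefficients in the linear combination must be
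replaced by algebraic functions. This property again characterizes the
class. We then show that $\tau(\Om)=\infty$ for every other domain whose
boundary has finite length. Examples, and a question that we leave open,
appear in \S\ref{secE}.

The theory of quadrature domains begins with Aharonov and Shapiro
\cite{AS} and Gustafsson \cite{G}, and is surveyed in \cite{GS}. The idea
of measuring complexity in potential theory by means of function fields
is due to Bell \cite{B2}.

\section{Basic properties of the solutions and the double}
\label{secB}

Throughout, $\Om$ is a bounded domain in the plane, and $n\le\infty$ is
the number of components of its complement in the sphere. {\it Rational
data\/} are quotients $\psi=R(z,\bar z)$ of complex polynomials whose
denominator has no zero on $b\Om$. The Perron solution $u_\psi$ is the
bounded harmonic function that tends to $\psi$ at every regular boundary
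point. The irregular points form a polar set, and a closed polar set does
not disconnect a domain (see \cite{R}). By a {\it solution\/} we always
mean $u_\psi$ for rational $\psi$.

Polar sets are invisible to the Dirichlet problem, so we make the
normalization
\begin{equation}\label{norm}
U-\Om\text{ is not polar whenever $U$ is open and meets }b\Om.
\end{equation}
Any bounded domain acquires this property when the points at which it
fails are filled in. The added set is polar, the solutions do not change,
and all the data used below can be chosen nonsingular on the added set.
Our theorems therefore apply to every bounded domain, provided that the
conditions on the domain are read as referring to the filled one.

We work in the field of quotients of complex valued real analytic
functions on $\Om$. An element is {\it real algebraic\/} if it is
algebraic over $\C(z,\bar z)$. Such elements form a field that is closed
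under differentiation. A real analytic identity persists locally when
$\bar z$ is replaced by an independent variable, a step we call {\it
polarizing}. Polarizing and then freezing that variable shows that a real
algebraic holomorphic function is algebraic over $\C(z)$.

Suppose that $n<\infty$. By (\ref{norm}), no boundary component is a
point, so all boundary points are regular, and there is a conformal map
$f:D\to\Om$ from a domain $D$ bounded by $n$ disjoint real analytic
curves. Let $\Dh=D\cup bD\cup D^*$ be the double of $D$, let $J$ be its
antiholomorphic involution, and write $h^*=\overline{h\circ J}$ for a
function or germ $h$. Thus $h^*=\bar h$ on $bD$. Let $\M$ be the field of
meromorphic functions on $\Dh$. It is finitely generated and has
transcendence degree one. If $\phi$ is a proper holomorphic map of $\Om$
onto the disc, then $\phi\circ f\in\M$ by reflection. An Ahlfors map is
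such a map, of degree $n$, for which $\phi\circ f$ carries each boundary
curve diffeomorphically onto the circle (see \cite{B1}).

As in \cite[\S5]{B3}, $\Om$ is an {\it algebraic domain\/} if $n<\infty$
and some proper holomorphic map of $\Om$ onto the disc is algebraic. An
equivalent condition is that $f$ be algebraic over $\M$. In this case
$m\circ f^{-1}$ is algebraic for every $m\in\M$. Also, the bounded function
$f$ has a Puiseux expansion at each point of $bD$, so $f$ is H\"older
continuous on $\overline D$ and $b\Om$ has finite length. (Length means
one dimensional Hausdorff measure.)

We call $\Om$ a {\it quadrature domain\/} if $n<\infty$ and the area
integral, as a functional on integrable holomorphic functions, is a finite
linear combination of evaluations of the function and its derivatives at
points of $\Om$. Cusps and double points on the boundary are allowed.
Gustafsson \cite{G} proved that $\Om$ is a quadrature domain if and only
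if $f\in\M$, and that $\M=\C(f,f^*)$ when this is so. The Schwarz function
is then $S=f^*\circ f^{-1}$.

The next lemma says that each hole costs one transcendental function. Let
$\mathcal H$ be the field generated by all the holomorphic and
antiholomorphic functions on $\Om$.

\begin{lem}\label{periods}
For each finite $q\le n-1$, there are solutions $\sigma_1,\dots,\sigma_q$
with polynomial data that are algebraically independent over $\mathcal H$.
Hence $\tau(\Om)\ge n-1$. If $q=n-1$, every solution can be written as
\begin{equation}\label{decomp}
u=h+\overline H+\sum_{j=1}^{n-1}c_j\sigma_j,
\end{equation}
where $h$ and $H$ are holomorphic on $\Om$ and the $c_j$ are constants.
\end{lem}

\begin{proof}
Split the complement of $\Om$ in the sphere into disjoint nonempty compact
sets $K_0,\dots,K_q$ with $\infty\in K_0$. Choose loops
$\alpha_1,\dots,\alpha_q$ in $\Om$, with a common base point, so that
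$\alpha_j$ has winding number $\delta_{jl}$ about $K_l$. By (\ref{norm}),
$K_l$ is not polar. For $l\ge1$ it therefore carries a probability measure
whose potential $p_l(z)=\int\log|z-\zeta|$ is continuous, and
$\int_{\alpha_j}\dee p_l=\pi i\,\delta_{jl}$. Thus the continuous linear
map $\psi\mapsto(\int_{\alpha_j}\dee u_\psi)_j$ sends $C(b\Om)$ onto
$\C^q$. Since polynomials are dense, there are solutions $\sigma_l$ with
polynomial data such that $\int_{\alpha_j}\dee\sigma_l=\delta_{jl}$.

Suppose that $P(\sigma_1,\dots,\sigma_q)=0$, where $P$ has coefficients in
$\mathcal H$. Polarize near the base point and continue around $\alpha_j$
in the variable $z$ alone. This fixes the coefficients and adds
$\delta_{jl}$ to $\sigma_l$. Hence $P$ vanishes on
$(\sigma_1,\dots,\sigma_q)+\mathbb Z^q$, and so $P=0$.

If $q=n-1$, the loops generate the homology of $\Om$. We obtain
(\ref{decomp}) by taking $c_j=\int_{\alpha_j}\dee u$.
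\end{proof}

\section{The Dirichlet problem characterizes quadrature domains}
\label{secD}

The closest earlier converse to the theorems of Ebenfelt and Bell is due
to Bell, Ebenfelt, Khavinson, and Shapiro \cite{BEKS}, who considered
domains bounded by finitely many disjoint Jordan curves. They showed that
only discs have rational solutions for all rational data, a result later
generalized by Tikaradze \cite{T}. They also showed that, if the solutions
for polynomial data and for one datum $1/(z-a)$, $a\in\Om$, are real
algebraic, then $\Om$ is simply connected and has an algebraic Riemann map
\cite[Theorem~3]{BEKS}. They reached the conclusion that $\Om$ is a
quadrature domain when the solutions are algebraic functions of a
restricted type. The case $n=1$ of the following theorem shows that no
such restriction is needed.

\begin{thm}\label{thmA}
For a bounded domain $\Om$ satisfying {\rm(\ref{norm})}, the following
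conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Om$ is a quadrature domain.
\item[(b)] The solutions are real algebraic modulo a finite dimensional
space.
\item[(c)] The function $\dee u/\dee z$ is algebraic for every solution $u$.
\item[(d)] The data $\psi$ for which $\dee u_\psi/\dee z$ is algebraic have
at most countable codimension in the space of rational data.
\item[(e)] The connectivity $n$ is finite and $\tau(\Om)=n-1$.
\end{enumerate}
When they hold, the functions $h$ and $H$ in {\rm(\ref{decomp})} are
rational combinations of $z$ and $S(z)$, and $u$ is real algebraic if and
only if all the $c_j$ vanish. The least possible dimension in {\rm(b)} is
therefore $n-1$. In particular, all solutions are real algebraic if and
only if $\Om$ is a simply connected quadrature domain.
\end{thm}

For domains without cusps, the implications from (a) to (b) and (c) are
Theorems~3.1 and~3.3 of \cite{B3}; see also \cite{B4}. The main point here
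is that (d) implies (a). Call rational data $\psi$ {\it good\/} if
$\dee u_\psi/\dee z$ is algebraic. We use (d) only through its consequence
\begin{equation}\label{star}
\begin{gathered}
\text{every uncountable family of rational data has a}\\
\text{nontrivial finite real linear combination that is good.}
\end{gathered}
\end{equation}
We first treat algebraic domains, and afterwards reduce the general case
to that one.

\begin{thm}\label{thmB}
Suppose that $\Om$ is an algebraic domain. If {\rm(\ref{star})} holds, or
if every polynomial is good, then $\Om$ is a quadrature domain.
\end{thm}

The proof begins with the description of the monodromy of a Cauchy
integral of an algebraic function, which we adapt from Pakovich, Roytvarf,
and Yomdin \cite{PRY}. It shows that the boundary, lifted to a certain
covering surface, is homologous to zero. (For a homological treatment of
Cauchy transforms of algebraic ovals, see H\"agg and Shapiro \cite{HS}.) A
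count of sheets then shows that the covering is trivial.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The functions $f$ and $f^*$ are algebraic over $\M$. Let $Z$ be $\Dh$
minus a finite $J$-invariant set that contains the branch points and poles
of all their branches. Let $Y\to Z$ be the connected covering whose points
are the germs obtained by continuing $f$ in $Z$, and let $N$ be its number
of sheets. We must show that $N=1$, for then $f\in\M$.

Let $\gamma$ be the set of pairs of germs $(f,f^*)$ at the points of
$bD\cap Z$. Let $\pi:X\to Z$ be the finite covering whose points are the
pairs $x=(\xi,\eta)$ obtained from these by simultaneous continuation. We
do not yet know that $X$ is connected. The set $\gamma$ is a closed one
dimensional submanifold of $X$ that $\pi$ maps homeomorphically onto
$bD\cap Z$. Count a crossing of $\gamma$ as $+1$ if its projection passes
from $D$ to $D^*$, and as $-1$ otherwise. We claim that
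\begin{equation}\label{null}
\text{every closed curve in $X$ crosses $\gamma$ a net total of zero times.}
\end{equation}

Given rational data $\psi=R(z,\bar z)$, let $R_x$ be the meromorphic germ
$R(\xi,\eta)$. Its denominator is not identically zero, because this is so
on $\gamma$. Write $u_\psi\circ f=h+\overline H$ locally, and define a
holomorphic form $\omega$ to be $dh$ on $D$ and $-dH^*$ on $D^*$. Near a
point of $bD\cap Z$ the boundary values are real analytic, so $h$ and $H$
extend across $bD$ and
\begin{equation}\label{jump}
h+H^*=R(f,f^*).
\end{equation}
Continuing $\omega$ across $bD$ thus adds $\pm dR_x$, where $x\in\gamma$
lies over the crossing point and the sign is that of the crossing. By
induction on the number of crossings, continuation around a loop $\ell$ in
$Z$, based at $w_0\in D$ and transverse to $bD$, changes $\omega$ into
$\omega+\theta$, where
$$\theta=\sum_{x\in\pi^{-1}(w_0)}n_x\,dR_x .$$
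Here $n_x$ is the net number of times that the lift of $\ell$ ending at
$x$ crosses $\gamma$. It does not depend on $R$.

Let $\alpha$ be a closed curve in $X$. By attaching a tail, we may assume
that it is based at a point $x_0$ over $w_0$. Take for $\ell$ a positive
power of $\pi\circ\alpha$ that acts trivially on the fibers of $X$ and
$Y$. To prove (\ref{null}), it suffices to show that $n_{x_0}=0$.
Continuation around $\ell$ fixes $f$ and $\theta$. If $\psi$ is good, the
germs $(\omega+j\theta)/df$, $j=0,1,2,\dots$, therefore all satisfy one
polynomial equation over $\C(f)$. Hence
\begin{equation}\label{theta}
\sum_x n_x\,dR_x=0\quad\text{whenever $R(z,\bar z)$ is good.}
\end{equation}

Choose $\lambda\in\C$ so that the germs $g_x=\xi+\lambda\eta$ over $w_0$
are nonconstant and distinct. If all polynomials are good, then
(\ref{theta}) gives $\sum n_xg_x^j\,dg_x=0$ for all $j\ge0$, and the
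Vandermonde determinant shows that every $n_x$ is zero.

Assume instead that (\ref{star}) holds, and let $M$ be the maximum of
$|z+\lambda\bar z|$ on $\Obar$. The germ $g_{x_0}$ continues to a
nonconstant meromorphic function on a compact Riemann surface, so it takes
arbitrarily large values. We may thus continue all the germs along one path
to a small disc $U$ on which $|g_{x_0}|>M$ and the sets $g_x(U)$ are
disjoint. By (\ref{star}), some function
$$R=\sum_j\frac{c_j}{z+\lambda\bar z-a_j},$$
with nonzero $c_j$ and distinct $a_j\in g_{x_0}(U)$, is good. Now
$R_{x_0}$ has a pole in $U$ and no other $R_x$ does. Since (\ref{theta})
persists under continuation, $n_{x_0}=0$. This proves (\ref{null}).

Let $X_0$ be a component of $X$. By (\ref{null}), counting crossings
defines a locally constant integer valued function $\mu$ on $X_0-\gamma$
that is larger by one on the $D$ side of $\gamma$ than on the $D^*$ side.
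Let $\pi_*\mu$ be the sum of $\mu$ over the fibers of $X_0\to Z$. It is
constant on each of the connected sets $D\cap Z$ and $D^*\cap Z$. Its jump
at a point of $bD\cap Z$ is one if the corresponding point of $\gamma$ is
in $X_0$, and zero if not. Since $X_0$ meets $\gamma$, it must contain all
of $\gamma$. Therefore $X=X_0$.

The map $p(\xi,\eta)=\xi$ is a covering of $Y$ by $X$, with $d$ sheets,
say. Let $\chi$ be the characteristic function of the subset of $Y$ formed
by the germs of $f$ itself over $D\cap Z$. The map $p$ carries $\gamma$
one-to-one onto the boundary of this subset. Hence $p_*\mu-\chi$ has no
jumps, and is equal to an integer constant $\kappa$. Summing over the
sheets of $Y$, we find that
\begin{equation}\label{count}
\pi_*\mu=\kappa N+1\text{ on }D\cap Z,\qquad
\pi_*\mu=\kappa N\text{ on }D^*\cap Z.
\end{equation}

Finally, $\tilde J(\xi,\eta)=(\eta^*,\xi^*)$ is an involution of $X$ that
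covers $J$, fixes $\gamma$ pointwise, and exchanges its two sides. So
$\mu+\mu\circ\tilde J$ also has no jumps, and is an integer constant $c$.
Sum it over the $dN$ points above $w_0$ and use (\ref{count}) to obtain
$$2\kappa N+1=c\,dN.$$
Thus $N$ divides $1$.
\end{proof}

The reduction to algebraic domains uses data with poles in $\Om$ to
produce harmonic functions that vanish on the boundary, as in \cite{BEKS}
and \cite{T}.

\begin{lem}\label{reduce}
If {\rm(\ref{norm})} and {\rm(\ref{star})} hold, then $\Om$ is an algebraic
domain.
\end{lem}

\begin{proof}
Given a nonempty open set $O\subset\Om$, apply (\ref{star}) to the data
$\re\,(z-a)^{-1}$, $a\in O$, to obtain good data $\psi$. We call
$v=\psi-u_\psi$ a {\it test function with poles in $O$}. It is real, it is
harmonic on $\Om$ apart from a nonempty finite set of poles in $O$, and it
tends to zero at regular boundary points. Its derivative
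$v'=\dee v/\dee z$ is algebraic.

Take test functions $v_1$ and $v_2$ with disjoint sets of poles. Then
$\varphi=v_1'/v_2'$ is a nonconstant algebraic function. Let $\Gamma$
consist of the finitely many points where a branch of $v_1'$ or $v_2'$ is
singular or zero, together with the points where a branch of $\varphi$ is
real. This is a closed semialgebraic set without interior. It is therefore
a disjoint union of finitely many points and finitely many open real
analytic arcs, each arc being relatively open in $\Gamma$.

We first show that $b\Om\subset\Gamma$. Suppose that
$z_0\in b\Om-\Gamma$. Near $z_0$, each of the finitely many branches of the
pair $(2v_1',2v_2')$ has a primitive $(F_1,F_2)$. Since $F_1'/F_2'$ is not
real at $z_0$, all the maps $(\re F_1,\re F_2)$ are one-to-one on a small
disc $U$ about $z_0$. On a component $V$ of $U\cap\Om$, the map $(v_1,v_2)$
differs from one of these by a constant. Hence $U\cap bV$ contains at most
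one regular point of $b\Om$, and so it is polar. It follows that $U-bV$ is
connected and equal to $V$. Thus $U-\Om$ is polar, contrary to
(\ref{norm}).

We next show that $n<\infty$. Let $e$ be one of the arcs of $\Gamma$.
Choose a neighborhood $O$ of $e$ such that $O\cap\Gamma=e$ and $O-e$ has
two components $O^\pm$, exchanged by Schwarz reflection in $e$. Each of
$O^\pm$ lies either in $\Om$ or outside $\Obar$. If $e$ misses $\Om$, it is
therefore either contained in $b\Om$ or disjoint from it.

If $e$ meets $\Om$, then both $O^\pm$ lie in $\Om$. Take a test function
$v$ with poles in $O^+$. It cannot vanish on a subarc of $e\cap\Om$, since
reflection would then give it poles in $O^-$. The singular points of the
algebraic function $v'$ cut $e$ into finitely many open arcs. Suppose that
one of these, $e'$, meets both $\Om$ and $b\Om$. Let $O'\subset O$ be a
simply connected neighborhood of $e'$ that is free of singular points and
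is cut in two by $O'\cap e=e'$. Then $O'\cap\Om$ is connected, so $v$
extends harmonically to $O'$. By (\ref{norm}), $e'$ contains uncountably
many regular boundary points. The extension vanishes at these, and hence on
all of $e'$, which we have seen is impossible. So each such $e'$ lies in
$\Om$ or in $b\Om$. We conclude that $b\Om$ is a finite union of points and
arcs, and that $n<\infty$.

Now $v_1\circ f$ and $v_2\circ f$ vanish on $bD$ and extend to $\Dh$ by odd
reflection. Hence $\varphi\circ f=\dee(v_1\circ f)/\dee(v_2\circ f)$
belongs to $\M$. Since $\varphi$ is algebraic and nonconstant, $f$ is
algebraic over $\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume (a). We use the reflection argument of \cite[\S3]{B3}, but on $D$,
where cusps cause no difficulty. Since $f$ and $R(f,f^*)$ belong to $\M$
and have no poles on $bD$, identity (\ref{jump}) holds near every point of
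$bD$ and extends $dh$ meromorphically to $\Dh$. Thus
$(\dee u/\dee z)\circ f=dh/df\in\M$, which gives (c). Now apply
(\ref{jump}) to the solution $u-\sum c_j\sigma_j$ from (\ref{decomp}). Its
holomorphic and antiholomorphic parts are single valued, so the identity
shows that $h$ and $H$ themselves extend to the double. They are therefore
rational in $z$ and $S(z)$, and algebraic. The independence of the
$\sigma_j$ in Lemma~\ref{periods} yields (b), (e), and the statements that
follow the list.

If (e) holds, every solution of the form $h+\overline H$ is real algebraic,
since otherwise Lemma~\ref{periods} would give $\tau(\Om)\ge n$. So (e)
implies (b). Data with a real algebraic solution are good, so (b) implies
(d), as does (c). Finally, (d) implies (a) by Lemma~\ref{reduce} and
Theorem~\ref{thmB}.
\end{proof}

\section{Domains of finite complexity}
\label{secC}

Outside the class of quadrature domains, finitely many transcendental
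functions never suffice if they may only be added with constant
coefficients. We now ask when they suffice if all algebraic operations are
allowed.

\begin{thm}\label{thmC}
For a bounded domain $\Om$ satisfying {\rm(\ref{norm})}, the following
conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Om$ is an algebraic domain.
\item[(b)] The solutions span a finite dimensional vector space over the
field of real algebraic functions.
\item[(c)] The boundary has finite length and $\tau(\Om)<\infty$.
\end{enumerate}
When they hold, there are fixed holomorphic functions $h_i$ and $H_i$ on
$\Om$, with $h_0=H_0=1$, such that every solution has the form
\begin{equation}\label{module}
u=\sum_{i=0}^s\left(A_ih_i+\overline{B_iH_i}\right)
+\sum_{j=1}^{n-1}c_j\sigma_j,
\end{equation}
where the $A_i$ and $B_i$ are algebraic functions that extend
meromorphically to the double.
\end{thm}

The difficult implication is from (c) to (a). It rests on the following
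lemma, which we shall apply twice to a double Cauchy integral, once in each
variable. Let $\HH_\pm$ be the upper and lower half planes. Given an open
set $I\subset\R$ whose complement has measure zero, let $\A_\pm$ be the
ring of holomorphic functions on $\HH_\pm$ that extend continuously to $I$.
By the Riesz uniqueness theorem, the zeros in $I$ of a nonzero element of
$\A_\pm$ form a relatively closed set of measure zero.

\begin{lem}\label{split}
Suppose that for each $t\in I$ a rational function $\rho(t,\cdot)$ is
given, and that locally on $I$
\begin{equation}\label{rho}
\rho(t,a)=\nu_0(t)+\sum_{i=1}^q\frac{\nu_i(t)}{g_i(t)-a},
\end{equation}
where $q\ge0$, the $\nu_i$ and $g_i$ are real and continuous, and
$\nu_1,\dots,\nu_q>0$. Suppose that there are finite sets
$F_\pm\subset\A_\pm$ such that, for uncountably many nonreal $a$, we have
$\rho(\cdot,a)=h_++h_-$ on $I$ with $h_\pm\in\A_\pm$ algebraic over
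$\C(F_\pm)$.

Then there are a closed set $E$ of measure zero, with
$\R-I\subset E\subset\R$, and a monic polynomial $P(t,\cdot)$ whose
coefficients are meromorphic on $\C-E$ and have no real poles, such that
$P(t,\cdot)$ vanishes at all the poles of $\rho(t,\cdot)$ for $t\in\R-E$.
\end{lem}

\begin{proof}
We first replace $h_\pm$ by functions that are rational in $a$. Cover $I$
by countably many intervals on which (\ref{rho}) holds. On each of them,
let $\Phi$ be the finite list of continuous functions consisting of $F_+$,
$F_-$, the $\nu_i$, and the $g_i$. Let $\Delta$ range over the subintervals
of these intervals that have rational endpoints. For each $\Delta$, the
ideal of polynomial relations satisfied by $\Phi$ on $\Delta$ is finitely
generated. Choose a countable field $k\subset\C$ over which all these
ideals are defined. On each $\Delta$ we then have
\begin{equation}\label{tensor}
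\C[\Phi]=k[\Phi]\otimes_k\C.
\end{equation}

Fix one of the given values $a$ that is transcendental over $k$, and the
corresponding $h_\pm$. The equations for $h_\pm$ involve finitely many
complex numbers. So there is a list $\mathbf a=(a,a_2,\dots,a_m)$ of complex
numbers, algebraically independent over $k$, such that $h_\pm$ is algebraic
over $k(F_\pm,\mathbf a)$. Let $L_\pm=k(F_\pm,\mathbf a,h_\pm)$, a subfield
of the quotient field of $\A_\pm$, and let $K_\pm$ be the algebraic closure
of $k(F_\pm)$ in $L_\pm$. Let $r_\pm\in K_\pm(\mathbf a)$ be the normalized
trace of $h_\pm$, that is, the average of the roots of its minimal
polynomial over $K_\pm(\mathbf a)$.

Call $\Delta$ {\it admissible\/} if the ring $\C[\Phi,h_+,h_-]$ of
functions on $\Delta$ is an integral domain. Every $\Delta$ contains an
admissible interval. Indeed, by the ascending chain condition, we may
choose a subinterval whose ideal of relations does not grow under further
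shrinking. If a product vanishes there and one factor does not, then the
other factor vanishes on a smaller interval, and hence on the whole
subinterval.

For admissible $\Delta$, let $L$ be the quotient field of this ring, and
let $K$ be the algebraic closure of $k(\Phi)$ in $L$. Restriction embeds
$L_\pm$ in $L$ and $K_\pm$ in $K$. By (\ref{tensor}), the transcendence
basis $\mathbf a$ of $L_\pm/K_\pm$ is algebraically independent over $K$.
The extension $L_\pm/K_\pm$ is regular, since $K_\pm$ is algebraically
closed in $L_\pm$ and the characteristic is zero. A regular extension that
is algebraically independent of another extension is linearly disjoint from
it \cite[Ch.~VIII, Theorem~4.12]{L}. Thus $L_\pm$ and $K$ are linearly
disjoint over $K_\pm$, and the minimal polynomial of $h_\pm$ over
$K_\pm(\mathbf a)$ remains irreducible over $K(\mathbf a)$. Taking
normalized traces over $K(\mathbf a)$ in $h_++h_-=\rho(\cdot,a)$ gives
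\begin{equation}\label{trace}
r_++r_-=\rho .
\end{equation}

Since $\mathbf a$ is independent over $K$, this is an identity of rational
functions in $m$ indeterminates. Substitute for $a_2,\dots,a_m$ integers at
which the denominators of $r_\pm$ do not vanish identically. Then $r_\pm$
becomes a quotient of polynomials in one indeterminate $a$ with
coefficients in $\A_\pm$, and it does not depend on $\Delta$. With
denominators cleared, (\ref{trace}) holds on every admissible interval, and
so on $I$ by continuity. Hence $r_+(t,\cdot)+r_-(t,\cdot)=\rho(t,\cdot)$
for real $t$ outside a closed set of measure zero.

Write $\tilde r(t,a)=\overline{r(\bar t,\bar a)}$, and put
$r=(r_++\tilde r_-)/2$. Since $\rho$ is real, $r+\tilde r=\rho$. Express
$r$ in lowest terms over the quotient field of $\A_+$, with monic
denominator $P$. Choose a closed set $E$ of measure zero off which this
identity holds, the coefficients of the numerator and denominator are
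continuous up to $\R$, and their resultant is nonzero. (If $r=0$, take
$P=1$.) Let $t\in\R-E$. Since $\rho(t,\cdot)$ has only real poles,
$P(t,\cdot)$ and $\tilde P(t,\cdot)$ vanish to the same order at each
nonreal point. They do so at real points as well, and so they are equal.
The coefficients of $P$ are thus real on $\R-E$, and extend to $\C-E$ by
reflection. Each pole of $\rho(t,\cdot)$ is a pole of $r$ or of $\tilde r$,
and hence a zero of $P(t,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Assume (a), and transplant all functions to $D$. Following an idea in
\cite{T}, consider the ring $\M[f,\bar f\,]$ of functions on $bD$, defined
up to finite sets. It has finite dimension over $\M$. Multiplication by a
function without zeros is injective on this ring, and hence bijective, so
the ring contains all rational data. Consider the data whose solutions have
the form $h+\overline H$, and choose among them a basis
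$\beta_i=h_i+\overline{H_i}$, $1\le i\le s$, of their span over $\M$. Such
data are H\"older continuous, so $h$ and $H$ are continuous on
$\overline D$ by Privalov's theorem.

If $\psi=h+\overline H$ is any such datum, then $m\psi=\sum m_i\beta_i$,
where $m\ne0$ and the $m_i$ belong to $\M$ and may be assumed to have no
poles on $bD$. On $bD$ we have
$$mh-\sum m_ih_i=-mH^*+\sum m_iH_i^*.$$
The left side is meromorphic on $D$ and the right side on $D^*$, so together
they define an element of $\M$. Solving for $h$ and $H$, and using
(\ref{decomp}), gives (\ref{module}). This proves (b) and (c).

Assume (b). Then $\tau(\Om)<\infty$, so $n<\infty$ by Lemma~\ref{periods}.
Let $\phi$ be an Ahlfors map and let $|b|<1$. If $\psi$ is the sum of the
principal parts of $1/(\phi-b)$, then
$$u_\psi=\psi-\frac1{\phi-b}+\frac{\bar\phi}{1-b\bar\phi}.$$
Differentiating, we see that the functions $\phi'/(\phi-b)^2$ span a finite
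dimensional space over the real algebraic functions. A linear relation
among them is a nontrivial algebraic equation for $\phi$. This proves (a).

Assume (c). Again $n<\infty$. We begin with the boundary behavior of $f$.
Let $w_0\in bD$. Since $f$ has finite Dirichlet integral, the image of
$D\cap\{|w-w_0|=r\}$ has finite length for almost every small $r$. The
image of $D\cap\{|w-w_0|<r\}$ is then a bounded simply connected domain
whose boundary has finite length. The Riemann map onto such a domain has
derivative in the Hardy space $H^1$ \cite[Theorem~10.11]{P}. Hence $f$ is
continuous on $\overline D$ and absolutely continuous on $bD$.

Let $\phi$ be an Ahlfors map, and use $\phi\circ f$ as a coordinate near
each boundary curve. The part of the Laurent series of $f$ with nonnegative
exponents has derivative in $H^1$, so Hardy's inequality shows that the
series converges absolutely on the unit circle (see \cite[Ch.~3]{D}). Let
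$M=\max_{\Obar}|z|$ and $V=\C-[-M,M]$. By Wiener's lemma, $1/(\re f-a)$ has
an absolutely convergent Fourier series for each $a\in V$. Its Herglotz
integral is therefore continuous up to the circle from both sides.

Now compose $\phi$ with a Cayley transform, so that it maps $\Om$ onto
$\HH_+$. Let $f_1,\dots,f_n$ be the boundary values on $\R\cup\{\infty\}$
of the $n$ branches of $\phi^{-1}$, and let $g_j=\re f_j$. For $a\in V$ and
$b\notin\R$, put
$$\rho_1(t,a)=\sum_{j=1}^n\frac1{g_j(t)-a},\qquad
C(b,a)=\int_\R\frac{1+tb}{t-b}\,\rho_1(t,a)\,\frac{dt}{\pi(1+t^2)}.$$
We have just seen that $C(\cdot,a)$ is continuous up to $\R$ from both
sides. Its jump is $2i\rho_1(\cdot,a)$. If $u_a$ is the solution with data
$1/(\re z-a)$, then
$$C(b,a)-C(\bar b,a)=2i\sum_{\phi(z)=b}u_a(z),\qquad b\in\HH_+,$$
since both sides are bounded harmonic functions with the same boundary
values. On a small disc of regular values, the right sides lie in a
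compositum of $n$ fields of finite transcendence degree, independent of
$a$. Polarizing and freezing one variable is a ring homomorphism, and so
cannot raise transcendence degree. Hence the functions $C(\cdot,a)$,
$a\in V$, generate a field of finite transcendence degree on each half
plane.

Lemma~\ref{split}, with $I=\R$, now gives a set $E_1$ and a polynomial $P$
such that $P(t,g_j(t))=0$ on $\R-E_1$. Remove repeated factors from $P$ and
add the real zeros of its discriminant to $E_1$. The $g_j$ are then real
analytic on $\R-E_1$.

We next exchange the roles of the variables. Let $T$ be the union over $j$
of the images under $g_j$ of $E_1\cup\{\infty\}$ and of the critical points
of $g_j$ in $\R-E_1$. This set is compact, and it has measure zero because
the $g_j$ are absolutely continuous. For $a$ in $I=\R-T$, the equations
$g_j(t)=a$ have finitely many solutions, which locally depend analytically
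on $a$. Change variables to $g_j(t)$ in the integral. The Plemelj formula
shows that $C(b,\cdot)$ is continuous up to $I$ from both sides, with jump
$2i\rho_2(\cdot,b)$, where
$$\rho_2(a,b)=\sum_{j=1}^n\ \sum_{g_j(t)=a}\frac1{|g_j'(t)|}
\left(\frac1{t-b}-\frac t{1+t^2}\right).$$
This has the form (\ref{rho}).

To verify the remaining hypothesis of Lemma~\ref{split}, let $F$ be a
transcendence basis chosen from the functions $C(\cdot,a)$ on $\HH_+$. For
some integer $l$ and uncountably many $a$, the monomials $e_i(b,a)$ of
degree at most $l$ in $F(b)$ and $C(b,a)$ are linearly dependent functions
of $b$. Every determinant $\det[e_i(b_j,a)]$ then vanishes for uncountably
many $a$, and so on the connected set $V$. By Cramer's rule there is a
relation $\sum c_i(a)e_i(b,a)=0$ in which the $c_i$ are not all zero and
are polynomials in finitely many of the functions $C(b_j,\cdot)$. Collect
powers of $C$. Since $F$ is algebraically independent, some coefficient is
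not identically zero on $\HH_+\times V$. So for all $b\in\HH_+$ outside a
discrete set, $C(b,\cdot)$ is algebraic over the field generated by the
$c_i$.

A second application of Lemma~\ref{split} thus gives a closed set
$E_2\subset\R$ of measure zero and a monic polynomial $Q(a,\cdot)$, with
coefficients meromorphic on $\C-E_2$, such that $Q(g_j(t),t)=0$ whenever
$g_j(t)\notin E_2$.

We claim that $g=g_1$ is algebraic on each interval of $\R-E_1$. We may
assume that it is not constant there, and choose a point $t_0$ in the
interval with $g(t_0)\notin E_2$. Since $P(t,g)=0$, the germ of $g$ at
$t_0$ extends meromorphically to a connected finite branched covering
$t:W\to\C-E_1$. The closed set $g^{-1}(E_2\cup\{\infty\})$ has zero length,
so its complement in $W$ is connected, and $Q(g,t)=0$ on this complement by
the identity theorem. Thus $g$ takes each value in a dense set at most
$(\deg P)(\deg Q)$ times. Being an open map, it takes every value at most
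that many times, counted with multiplicity.

Let $a_0\in\C$ be a value taken the greatest number of times. Values near
$a_0$ can then be taken only near the finite set $g^{-1}(a_0)$, so
$1/(g-a_0)$ is bounded outside a compact subset of $W$. The elementary
symmetric functions of its values on the fibers of $t$ are meromorphic on
$\C-E_1$ and bounded near $E_1\cup\{\infty\}$. A compact set of zero length
is removable for bounded holomorphic functions by Painlev\'e's theorem, so
these symmetric functions are rational. This proves the claim.

The same argument applies with imaginary parts in place of real parts.
Hence $f_1$ is algebraic on some interval. By the uniqueness theorem, the
adjacent branch of $\phi^{-1}$ is algebraic, and so is $\phi$. This proves
(a).
\end{proof}

\section{Examples and polynomial data}
\label{secE}

For an $n$-connected domain with boundary of finite length, our theorems
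leave three possibilities. Quadrature domains have $\tau=n-1$, the other
algebraic domains have $n\le\tau<\infty$, and all remaining domains have
$\tau=\infty$. All three occur among simply connected domains with real
algebraic boundary. The disc belongs to the first class. A component of
$\{|z^2-1|<r\}$, $0<r<1$, belongs to the second, because its inverse Riemann
map $\pm\sqrt{1+rw}$ is algebraic but not rational.

A noncircular ellipse belongs to the third class. It is not a quadrature
domain, since its Schwarz function branches at the foci. Polynomial data on
an ellipse have polynomial solutions, so Theorem~\ref{thmB} shows that it
is not an algebraic domain either. In particular, rational data cannot be
replaced by polynomial data in Theorem~\ref{thmA}. That ellipses and discs
are the only domains with polynomial solutions for all polynomial data is
the planar Khavinson--Shapiro conjecture, recently proved by Shao and Zhan
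\cite{SZ}.

One pole is enough to exclude the ellipse. Suppose that $\Om$ is bounded by
finitely many disjoint Jordan curves, and that the polynomials and a single
function $1/(z-a)$, $a\in\Om$, have real algebraic solutions. Then
\cite[Theorem~3]{BEKS} shows that $\Om$ is a simply connected algebraic
domain, and Theorem~\ref{thmB} shows that it is a quadrature domain.

The only regularity hypothesis in our main theorems is the finite length of
the boundary in condition (c) of Theorem~\ref{thmC}. We have not been able
to decide whether it can be dropped. By Lemma~\ref{periods}, a
counterexample would have to be finitely connected.

\end{document}
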